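\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\cl}{cl}

\title{Rank vs circumference in $3$-connected matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{circumference} of a matroid is the size of its largest circuit.
Chen, Yu, and Zang (2012) confirmed a conjecture of Seymour and Thomas by showing that $3$-connected graphs with no $K_{3,t}$ minor have cycles of polynomial length.
We prove that the same phenomenon occurs in arbitrary matroids.

A $3$-connected binary matroid of rank $r$ with no $M(K_{3,t})$ minor has a circuit of size at least $\frac12\sqrt{r/t}$, and for $t\ge12$ this is tight up to an absolute constant factor.
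Our main theorem needs no representation: A $3$-connected matroid of rank $r$ with no $M(K_{3,t})$ minor and no $U_{2,q+2}$ minor has a circuit of size at least $\frac13(r/t)^{1/(5q)}$.
Thus, in every minor-closed class, either there are arbitrarily large $3$-connected matroids of circumference at most $6$, or all $3$-connected matroids have circuits of polynomial size.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{circumference} of a matroid that has a circuit is the maximum size of its circuits.
For the cycle matroid of a graph this is the length of a longest cycle, and for the bond matroid it is the size of a largest bond.
Bria\'nski, Joret, and Seweryn~\cite{BJS} showed that bounds on treewidth and pathwidth in terms of longest cycles have counterparts for bonds, and proposed that both are instances of statements about all matroids.

Here we carry out such a unification one level of connectivity higher, where the circumference can control the rank itself and not just the width.
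Chen and Yu~\cite{CY} proved that $3$-connected planar graphs on $n$ vertices have cycles of length $\Omega(n^{\log_32})$, matching a construction of Moon and Moser~\cite{MM}.
Some restriction like planarity is needed, since $K_{3,t}$ has no cycle longer than $6$.
Seymour and Thomas conjectured that it is enough to exclude this example.

\begin{theorem}[Chen, Yu, and Zang~\cite{CYZ}]\label{thm:CYZ}
Every $3$-connected $n$-vertex graph with no $K_{3,t}$ minor has a cycle of length at least $2^{-t(t-1)}n^{\log_{1729}2}$.
\end{theorem}

For matroids there is a second obstruction, the line $U_{2,n}$, whose circuits have size $3$.
The Ramsey-type description of the unavoidable minors of large $3$-connected matroids implies that there is no third one.
Throughout, $q\ge2$ and $t\ge3$ are integers, and $3$-connected matroids have at least four elements.

\begin{theorem}[Ding, Oporowski, Oxley, and Vertigan~\cite{DOOV1,DOOV2}]\label{thm:DOOV}
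The circumference of a $3$-connected matroid with no $U_{2,q+2}$ minor and no $M(K_{3,t})$ minor tends to infinity with its number of elements.
\end{theorem}

We show that the growth is polynomial.
As far as we know, this was open even for binary matroids, for which we determine the order of magnitude.

\begin{theorem}\label{thm:binary}
Every $3$-connected binary matroid of rank $r$ with no $M(K_{3,t})$ minor has a circuit of size at least $\frac12\sqrt{r/t}$.
\end{theorem}

The main theorem applies to all matroids, representable or not.

\begin{theorem}\label{thm:main}
Every $3$-connected matroid of rank $r$ with no $U_{2,q+2}$ minor and no $M(K_{3,t})$ minor has a circuit of size at least $\frac13(r/t)^{1/(5q)}$.
\end{theorem}

As in Theorem~\ref{thm:CYZ}, the exponent does not depend on $t$.
It follows that minor-closed classes admit no intermediate behaviour.

\begin{corollary}\label{cor:dichotomy}
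For every minor-closed class of matroids, exactly one of the following holds.
\begin{enumerate}
\item The class contains all the matroids $U_{2,n}$ or all the matroids $M(K_{3,n})$.
\item There is $\beta>0$ such that every $3$-connected matroid $M$ in the class has a circuit of size at least $|E(M)|^\beta$.
\end{enumerate}
\end{corollary}

Theorem~\ref{thm:binary} treats cycles and bonds of graphs by a single argument.

\begin{corollary}\label{cor:graphs}
Let $G$ be a $3$-connected simple graph with $n$ vertices and $m$ edges.
Then $G$ has a bond of size at least $\frac16\sqrt m$.
If $G$ has no $K_{3,t}$ minor, then it has a cycle of length at least $\frac12\sqrt{(n-1)/t}$.
\end{corollary}

For comparison, the exponent in Theorem~\ref{thm:CYZ} is about $0.093$.
For bonds, Ding, Dziobiak, and Wu~\cite{DDW} proved a lower bound of order $\sqrt{\log n}$, and the conjectured order is $n^{\log_32}$; see~\cite{Flynn}.
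One might expect $\log_32$ to be the right exponent for binary matroids too.
It is not: Theorem~\ref{thm:binary} has the correct dependence on both $r$ and $t$.

\begin{theorem}\label{thm:lower}
For all integers $k\ge1$ and $s\ge3$, there is a $3$-connected binary matroid with rank $k(s^2-1)+2$, circumference at most $8s$, and no $M(K_{3,12k})$ minor.
\end{theorem}

Section~\ref{sec:prelim} collects the standard tools and sets up rooted matroids.
All the results above are proved in Section~\ref{sec:proofs}, without using Theorems~\ref{thm:CYZ} and~\ref{thm:DOOV}.
Section~\ref{sec:lines} discusses the role of the excluded line.

\section{Preliminaries}\label{sec:prelim}

Matroids are finite, and our terminology is that of Oxley~\cite{Oxley}.
We write $X+x$ and $X-x$ for $X\cup\{x\}$ and $X\setminus\{x\}$.
For a matroid $M$ on $E$, let
\[
\sqcap_M(X,Y)=r(X)+r(Y)-r(X\cup Y)
\qquad\text{and}\qquad
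\lambda_M(X)=\sqcap_M(X,E-X).
\]
The sets $X$ and $Y$ are \emph{skew} if $\sqcap_M(X,Y)=0$.
The function $\lambda_M$ is symmetric and submodular, and does not increase under taking minors.
\emph{Orthogonality} is the fact that a circuit and a cocircuit never share exactly one element.
A matroid $Q$ on $E$ is a \emph{quotient} of $M$ if $\cl_M(X)\subseteq\cl_Q(X)$ for all $X\subseteq E$.

We need three classical results; see~\cite[Chapters 4 and 8]{Oxley}.
The first, due to Tutte, is that if $M$ is connected and $x\in E$, then $M\setminus x$ or $M/x$ is connected.
The second is the Bixby--Coullard inequality: For $X,Y\subseteq E-x$,
\begin{equation}\label{eq:BC}
\lambda_{M\setminus x}(X)+\lambda_{M/x}(Y)\ge\lambda_M(X\cap Y)+\lambda_M((X\cup Y)+x)-1.
\end{equation}
The third is Tutte's linking theorem: If $X,Y$ are disjoint and $\lambda_M(Z)\ge2$ whenever $X\subseteq Z\subseteq E-Y$, then $\sqcap_{M/J}(X,Y)\ge2$ for some $J\subseteq E-(X\cup Y)$.
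A minimal such $J$ is independent in $M/Y$, because contracting an element spanned by $Y$ cannot increase $\sqcap(X,Y)$.

A \emph{rooted matroid} is a pair $(M,L)$ with $L\subseteq E(M)$ and $r(L)=2$.
Put $\rho(M)=r(M)-2$.
Elements and subsets of $E(M)-L$ are \emph{inner}.
A \emph{rooted minor} is obtained by deleting and contracting inner elements so that $L$ keeps rank $2$; the restriction to $L$ is then unchanged.
We use the following terms.
\begin{itemize}
\item $(M,L)$ is \emph{firm} if $\lambda_M(X)\ge\min\{|X|,2\}$ for every inner set $X$.
\item A \emph{petal} is a component $P$ of $M/L$ with $\sqcap_M(P,L)=2$.
\item An element $g\in L$ is \emph{lonely} if every inner set that spans $g$ spans all of $L$.
\item The \emph{level} of $(M,L)$ is the largest number of pairwise non-parallel lonely elements.
\end{itemize}
A $3$-connected matroid rooted at any two elements is firm.
Lonely elements are not loops, and they stay lonely in rooted minors.
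A firm rooted matroid has no inner cocircuit of size at most $2$.
If it has $\rho\ge1$, then it has a petal.
Indeed, a component $P$ of $M/L$ of positive rank is not a coloop, so $|P|\ge2$ and $\sqcap_M(P,L)=\lambda_M(P)\ge2$.

Suppose that every nonempty inner set of $(M,L)$ has $\lambda_M\ge1$.
The maximal inner sets with $\lambda_M=1$ are called \emph{cells}.
By submodularity, they partition the inner elements.

\begin{lemma}\label{lem:core}
In this situation, $(M,L)$ has a firm rooted minor $(M^\circ,L)$ with
\[
r(M^\circ)=r(M)-\sum_{X\text{ a cell}}(r(X)-1).
\]
If all circuits of $M$ have size at most $c$, then some set of at most $c\rho(M^\circ)$ elements meets every inner cocircuit of $M$ that is not contained in a cell.
\end{lemma}

\begin{proof}
We use the standard properties of $2$-sums~\cite[Sections 7.1 and 8.3]{Oxley}.
Split off each cell $X$ as a summand $M_X$ on $X$ and a basepoint $x_X$; if $|X|=1$, then $M_X$ is a parallel pair.
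What remains is a matroid $M^\circ$ on $L$ and the basepoints, which is a rooted minor of $M$ after relabelling, and which has the stated rank.
The value of $\lambda_{M^\circ}$ on a set of basepoints is the value of $\lambda_M$ on the union of their cells.
Thus $M^\circ$ is firm, by the maximality of cells.

Let $A$ be a basis of $M^\circ/L$.
For each $x_X\in A$, choose a circuit $R_X+x_X$ of $M_X$.
It has size at most $c$, as $M_X$ is isomorphic to a minor of $M$.
An inner cocircuit of $M$ contained in no cell arises from an inner cocircuit of $M^\circ$ by replacing each of its basepoints $x_X$ with the rest of a cocircuit of $M_X$ through $x_X$.
One of these basepoints lies in $A$.
By orthogonality, the original cocircuit meets the corresponding set $R_X$.
\end{proof}

\section{The proofs}\label{sec:proofs}

Fix $q\ge2$, $t\ge3$, and $c\ge3$.
Let $\mathcal M$ be the minor-closed class of matroids with no $U_{2,q+2}$ minor, no $M(K_{3,t})$ minor, and no circuit of size greater than $c$.
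Until the proof of Theorems~\ref{thm:binary} and~\ref{thm:main} is complete, all rooted matroids belong to $\mathcal M$.
By Tutte's excluded-minor theorem, $q=2$ is the binary case.
Put
\[
(p,\delta)=
\begin{cases}
(t-1,\ 2)&\text{if }q=2,\\
(2^{q+1}t,\ c)&\text{if }q\ge3.
\end{cases}
\]

The plan is to find a small set that meets every inner set spanning $L$, and to remove it at a small cost in rank.
This can be repeated fewer than $2c$ times, which bounds the rank.
In a binary matroid the plan always works.
In general it may fail, but then we can raise the level while losing only a factor polynomial in $c$, and the excluded line bounds the level.

We start with the only lemma that uses the excluded minors.

\begin{lemma}\label{lem:petals}
A rooted matroid $(M,L)$ has at most $p$ petals.
If it has a petal, then its level is at most $q-1$, and is $0$ when $q=2$.
\end{lemma}

\begin{proof}
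Suppose that there are $n\ge1$ petals.
Take a minimal rooted minor $(N,L)$ such that $N/L$ has exactly $n$ components, all of them petals.
Let $P$ be one of these and let $Q=(N/L)|P$, so $r_N(P)=r(Q)+2$.
The matroid $Q$ has no loops, so deleting or contracting an element of $P$ does not affect the restriction of $N$ to $L$ and the other petals.

Suppose that $r(Q)\ge2$, and let $x\in P$.
By minimality $Q/x$ is disconnected.
Hence $Q\setminus x$ is connected, and minimality gives $r_N(P-x)<r_N(P)$.
So $P$ is independent in $N$.
Now $Q^*$ is a connected matroid of rank $2$ with at least four elements, and all its single-element deletions are disconnected.
This is impossible, as we can delete any element outside a fixed triangle.
Therefore $r(Q)=1$.
By minimality, the petals $T_1,\dots,T_n$ of $N$ are independent triples, each of which is a parallel class of $N/L$.

Let $q=2$, represent $N$ over $\mathrm{GF}(2)$, and let $e,f$ be a basis of $L$.
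Then $T_i=\{v_i,v_i+e,v_i+f\}$, where $e,f,v_1,\dots,v_n$ are linearly independent.
These triples represent $M(K_{3,n})$, so $n\le t-1$.
Each nonzero vector of $L$ is spanned by two elements of $T_1$, which do not span $L$.
So no element is lonely.

Let $q\ge3$.
Contracting one element of $T_i$ turns the other two into non-parallel non-loops in the closure of $L$.
Neither is parallel to a lonely element, since no pair in $T_i$ spans $L$.
Hence the level is at most $(q+1)-2$.

Next, choose a largest set $I$ of indices for which we can contract one element of each $T_i$, $i\in I$, and select another element $z_i\in T_i$, so that the $z_i$ are pairwise non-parallel.
Then $|I|\le q+1$.
Work in this contraction.
For $j\notin I$, maximality implies that each pair in $T_j$ forms a triangle with some $z_i$.
The three pairs give three different elements $z_i$, as $T_j$ is independent.
If $n>p\ge q+1+\binom{q+1}{3}(t-1)$, then $t$ of the sets $T_j$ give the same triple $Z$, which is a triangle.

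Let $X$ be a subset of the union of these $t$ sets.
Let $Z_X$ consist of the elements of $Z$ that correspond to a pair contained in some $X\cap T_j$.
Then $X$ has the same closure as $Z_X$ together with one element from each nonempty $X\cap T_j$.
Consequently,
\[
r(X)=|\{j:X\cap T_j\ne\emptyset\}|+\min\{|Z_X|,2\}.
\]
This is the rank function of $M(K_{3,t})$, a contradiction.
\end{proof}

The next lemma is a rooted form of Bixby's lemma~\cite{Bixby} that keeps track of the rank.

\begin{lemma}\label{lem:remove}
If $(M,L)$ is firm and $x$ is inner, then $(M,L)$ has a firm rooted minor that does not contain $x$ and has rank at least $r(M)-\delta$.
\end{lemma}

\begin{proof}
If $x\in\cl(L)$, delete $x$.
Otherwise both $M\setminus x$ and $M/x$ are rooted minors.
In each of them, a nonempty inner set $X$ has $\lambda(X)\ge\lambda_M(X+x)-1\ge1$, so Lemma~\ref{lem:core} applies.
We are done if all cells of $M/x$ have rank $1$.
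So let $Y$ be a cell of $M/x$ with $r_{M/x}(Y)\ge2$.
Since $\lambda_M(Y)>\lambda_{M/x}(Y)$, we have $x\in\cl_M(Y)$, and hence $|Y|\ge3$.

Let $X_1,\dots,X_s$ be the cells of $M\setminus x$ with at least two elements.
By~\eqref{eq:BC} and firmness, $|X_i\cap Y|\le1$, so $|Y-X_i|\ge2$.
Applying~\eqref{eq:BC} to $X_i$ and the complement of $Y$ in $E(M)-x$ gives
\[
\lambda_M(X_i-Y)+\lambda_M(Y-X_i)\le3,
\]
so $|X_i-Y|\le1$.
Thus $X_i$ is a pair with exactly one element in $Y$.
It is independent and has $\lambda_{M\setminus x}(X_i)=1$, so $X_i+x$ contains a cocircuit of $M$.
By firmness, $X_i+x$ is itself a cocircuit.

As $x$ is not a coloop, Lemma~\ref{lem:core} applied to $M\setminus x$ gives a firm rooted minor of rank $r(M)-s$.
A circuit through $x$ meets every $X_i$, so $s\le c$.
Finally, suppose that $M$ is binary and $s\ge3$.
The three sets $X_i\cup X_j$ with $1\le i<j\le3$ are the nonzero vectors of a $2$-dimensional subspace of the cocycle space of $M/x$.
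The cocycles whose intersection with $Y$ is also a cocycle form a subspace of codimension $\lambda_{M/x}(Y)=1$.
So some $(X_i\cup X_j)\cap Y$ is an inner cocycle of size $2$, contradicting firmness.
\end{proof}

We also need a lemma on connected matroids.
Part~(i) is the dual of a covering theorem of Lemos and Oxley~\cite{LO}.
The device of removing a whole cocircuit while staying connected comes from Ding's short proof of that theorem; see~\cite[Section~4.3]{Oxley}.
Informally, part~(ii) extends it to points that are spanned by the matroid but are not among its elements.

\begin{lemma}\label{lem:bases}
Let $H\in\mathcal M$ be a connected matroid on $K+e$, where $K\neq\emptyset$ and $e\notin K$.
\begin{enumerate}
\item[(i)] There are at most $c-1$ bases of $H/e$ such that every element of $K$ lies outside $\cl_H(B)$ for at least one of these bases $B$.
\item[(ii)] There is a random basis $B$ of $H/e$ such that, for every quotient $Q\in\mathcal M$ of $H|K$ with $r(Q)<r(H)$, the set $B$ spans $Q$ with probability at least $1/(12c^2)$.
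\end{enumerate}
\end{lemma}

\begin{proof}
We construct connected minors $H=H_1,H_2,\dots,H_m$, each containing $e$ and at least one other element.
Given $H_i$, choose a basis $B_i$ of $H_i/e$, and let $D_i$ be the set of elements of $H_i$ other than $e$ that lie outside $\cl_{H_i}(B_i)$.
Thus $D_i+e$ is a cocircuit.
If $r(H_i)=1$, stop.
Otherwise, delete or contract the elements of $D_i$ one at a time, keeping the matroid connected, until none is left or the rank is $1$.
The result is $H_{i+1}$.
Let $C_i$ be the set contracted on the way from $H$ to $H_i$.
We never contract a loop or delete a coloop, so $C_i\cup B_i$ is a basis of $H/e$.

If $r(H_{i+1})\ge2$, then all of $D_i$ was removed.
A circuit of $H_{i+1}$ through $e$ extends to a circuit of $H_i$, which meets $D_i$ and is therefore larger.
So the maximum size of a circuit through $e$ strictly decreases along $H_1,\dots,H_{m-1}$.
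It lies between $3$ and $c$, whence $m\le c-1$.
Every element of $K$ belongs to some $D_i$, which proves~(i).

For $d\in D_i$, the fundamental circuit of $d$ with respect to the basis $B_i+e$ of $H_i$ contains $e$.
Let $B_i^+$ be the set of elements of $B_i$ that lie in one of these circuits.
For each $b\in B_i^+$, choose $d_b\in D_i$ whose fundamental circuit $F_b$ contains $b$.
Mark the elements of $B_i^+$ independently with probability $1/(2c)$.
Obtain $B_i'$ from $B_i$ by replacing $b$ with $d_b$ whenever $b$ is the only marked element of $F_b$.
For each replaced $b$ we have $F_b-b\subseteq B_i'+e$.
So $B_i'+e$ spans $H_i$, and $B_i'$ is a basis of $H_i/e$.
Choose $i\in\{1,\dots,m\}$ uniformly, and let $B$ be $C_i\cup B_i$ or $C_i\cup B_i'$ with equal probability.

Now fix $Q$, and let $Q_i=(Q/C_i)|(E(H_i)-e)$, a quotient of $H_i\setminus e$.
A set that spans $Q_i$ spans $Q$ together with $C_i$.
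We may therefore assume that no $B_i$ spans $Q_i$.
In particular $r(Q_m)=1$.
As $r(Q)<r(H)=|C_m|+1$, the set $C_m$ is dependent in $Q$.
Hence, for some $i$, the set $X=C_{i+1}-C_i\subseteq D_i$ is dependent in $Q_i$, although it is independent in $H_i$.

Pick $d\in D_i$.
In $H_i$, the independent set $B_i^++d$ spans $e$, and so it spans $X$.
Extend $X$ to a basis $X'$ of $(X\cup B_i^+)+d$ in $H_i$.
The sets $X'$ and $B_i^++d$ have the same size and the same closure in $Q_i$, so $B_i^++d$ is dependent in $Q_i$.
Moreover $d\notin\cl_{Q_i}(B_i)$, since $B_i+d$ spans $Q_i$.
Thus $B_i^+$ contains a circuit $Z$ of $Q_i$.

Fix $b\in Z$.
As $|Z\cup F_b|\le2c$, the probability that $b$ is the only marked element of $Z\cup F_b$ is at least
\[
\frac1{2c}\Bigl(1-\frac1{2c}\Bigr)^{2c-1}\ge\frac1{6c}.
\]
In that event $Z-b\subseteq B_i'$, so $B_i'$ spans $b$ in $Q_i$.
Also $F_b-e\subseteq B_i'+b$, so $B_i'+b$ spans $H_i$.
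Hence $B_i'$ spans $Q_i$.
The total probability is at least $\frac1{2m}\cdot\frac1{6c}\ge\frac1{12c^2}$.
\end{proof}

For the next two lemmas, let $(M,L)$ be firm with $\rho(M)\ge1$, and let $\{e,f\}$ be a basis of $L$.
A \emph{sheet} is a nonempty inner set $K$ such that $f\notin\cl_M(K)$ and $(M/f)|(K+e)$ is connected.
Sheets exist: A petal spans $L$, so $M/f$ has a circuit consisting of $e$ and some inner elements, and these inner elements form a sheet.
Fix an inclusion-wise maximal sheet $K$, let $A$ be a basis of $M/(K\cup L)$, and put
\[
H=(M/f)|(K+e),\qquad h=|A|.
\]
Note that $H|K=M|K$, that $r(H)=r(K)$, and that $K+f$ spans $L$.
Maximality is used through the following property:
\begin{equation}\label{eq:max}
\text{if $Y\subseteq E(M)-(K\cup L)$ is not skew to $K$, then $K\cup Y$ spans $L$.}
\end{equation}
Indeed, some circuit $C\subseteq K\cup Y$ meets both $K$ and $Y$, and if $K\cup Y$ did not span $f$, then $K\cup C$ would be a larger sheet.

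Maximal sheets are a substitute for the non-separating cocircuits of binary matroids studied by Bixby and Cunningham~\cite{BC}.
The first lemma will be useful when $h$ is small.

\begin{lemma}\label{lem:small}
There is a set $D\subseteq E(M)-(K\cup L\cup A)$ with $|D|\le p(c-1)$ such that $N=(M/A)|(K\cup L\cup D)$ is firm when rooted at $L$.
It satisfies $r(N)=r(M)-h$ and $f\notin\cl_N(K)$.
\end{lemma}

\begin{proof}
Ranks and closures without a subscript are taken in $M/A$.
This matroid is spanned by $K\cup L$ and agrees with $M$ on $K\cup L$, which gives the last sentence of the lemma.
No non-loop $d\notin K\cup L$ of $M/A$ lies in $\cl(K)$.
Otherwise~\eqref{eq:max}, applied to $A+d$, would give $f\in\cl(K)$.

For $X\subseteq K$, let $F(X)=\cl((K-X)\cup L)$, and say that $d\notin K\cup L$ \emph{covers} $X$ if $d\notin F(X)$.
An element that covers $X$ also covers its supersets in $K$.
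For any set $D$ of elements of $M/A$ outside $K\cup L$, the connectivity of $X$ in $(M/A)|(K\cup L\cup D)$ is
\begin{equation}\label{eq:cover}
\lambda_H(X)+r(F(X)\cup D)-r(F(X)).
\end{equation}
Call $X\subseteq K$ \emph{loose} if $|X|\ge2$ and $\lambda_H(X)=1$.
A loose set has $\lambda_{M/A}(X)=\lambda_M(X)\ge2$, so some element covers it.
Let $D$ be a minimal set such that every loose set is covered by an element of $D$.
Then $D$ has no loops and no parallel pairs.

We check that $N$ is firm.
For $X\subseteq K$, use~\eqref{eq:cover} and the connectivity of $H$.
For $X\subseteq D$, we have $\lambda_N(X)=r(X)\ge\min\{|X|,2\}$.
If $X$ meets both $K$ and $D$, then $r(X)\ge r(X\cap K)+1$, and so $\lambda_N(X)\ge\lambda_H(X\cap K)+1\ge2$.

It remains to bound $|D|$.
For each $d\in D$, choose a minimal loose set $X_d$ covered by no element of $D-d$.
Suppose that $X_d\cap X_{d'}\ne\emptyset$, where $d\ne d'$.
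By submodularity, $\lambda_H(X_d\cap X_{d'})=1$.
No element of $D$ covers this intersection, so it is a single element.
Then $X_d-X_{d'}$ and $X_{d'}-X_d$ are nonempty, and symmetry and submodularity show that both have $\lambda_H=1$.
By minimality, both are single elements.
Thus only sets $X_d$ of size $2$ can intersect one another.

If $|X_d|=2$, then $r(N)>r(F(X_d))=r(N)+1-r(X_d)$.
So $X_d$ is an independent pair with $\lambda_H=1$, hence a cocircuit of $H$, and $X_d+d$ is a cocircuit of $N$.
We claim that these pairs are the edges of a forest on $K$.
Suppose that $X_d=\{x,x'\}$ lies on a cycle.
Since $(K-x)\cup L$ spans $N$, there is a circuit $C$ with $d\in C\subseteq((K-x)\cup L)+d$.
Applying orthogonality along the other edges of the cycle, starting at $x$, gives $x'\notin C$.
Then $C$ meets $X_d+d$ in one element, a contradiction.
By rooting the trees of this forest, we can choose distinct representatives $z_d\in X_d$ for all $d\in D$.

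By Lemma~\ref{lem:bases}(i), there are a basis $B$ of $H/e$ and a set $D'\subseteq D$ with $|D'|\ge|D|/(c-1)$ such that $z_d\notin\cl_H(B)$ for all $d\in D'$.
The sets $X_d$ with $d\in D'$ are pairwise disjoint.
Otherwise two of their representatives would be in series in $H$, and would form a cocircuit properly contained in the cocircuit $E(H)-\cl_H(B)$.

Let $d\in D'$ and $B_d=B\cap X_d$.
The sets $B_d+z_d$ and $(B-B_d)+e$ are independent in $H$, and lie in $X_d$ and $E(H)-X_d$, respectively.
Their sizes add up to $r(H)+1$.
As $\lambda_H(X_d)=1$, they are bases of these two sets.
In particular,
\begin{equation}\label{eq:F}
F(X_d)=\cl((B-B_d)\cup L).
\end{equation}
Obtain $N'$ from $N$ by contracting $B-\bigcup_{d\in D'}B_d$ and restricting to $L\cup\bigcup_{d\in D'}(X_d+d)$.
For distinct $d,d'\in D'$ we have $X_d+d\subseteq F(X_{d'})$.
By~\eqref{eq:F}, the fundamental circuits of the elements of $(X_d+d)-B$ with respect to $B\cup\{e,f\}$ avoid $B_{d'}$.
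Hence $X_d+d$ is a union of components of $N'/L$, with basis $B_d$.
Together with~\eqref{eq:F} and the independence of $B+z_d$, this gives
\[
(N'/L)|X_d=H/(E(H)-X_d)
\qquad\text{and}\qquad
N'|X_d=H|X_d.
\]

Let $P$ be the component of $N'/L$ containing $d$, and let $Y=P-d$.
In $N'/L$, the element $d$ is spanned by $B_d$, and it is not a loop because it covers $X_d$.
So $Y$ is nonempty.
It is a union of components of $H/(E(H)-X_d)$, whence
\[
\sqcap_{N'}(Y,L)=r_H(Y)-r_{H/(E(H)-Y)}(Y)=\lambda_H(Y)\ge1.
\]
Adding $d$ to $Y$ raises its rank in $N'$, since $d\notin\cl(K)$, but does not raise its rank in $N'/L$.
Therefore $P$ is a petal.
Lemma~\ref{lem:petals} now gives $|D'|\le p$.
\end{proof}

When $h$ is large, we collapse the sheet to a single new point on the line spanned by $L$.
This is the step that handles non-binary matroids.

\begin{lemma}\label{lem:large}
There is a firm rooted matroid $(M',L')$, of higher level than $(M,L)$, such that $M'$ is a minor of $M$ and $\rho(M')\ge h/(12c^4)$.
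\end{lemma}

\begin{proof}
For $a\in A$, let $C_a^*$ be the fundamental cocircuit of $a$ with respect to the basis $A$ of $M/(K\cup L)$.
Every element lies in at most $c$ of these cocircuits, since fundamental circuits have size at most $c$.
By firmness, $|C_a^*|\ge2$ and every inner set containing $C_a^*$ has $\lambda_M\ge2$.
Tutte's linking theorem gives a set $J_a$, disjoint from $C_a^*$ and independent in $M/(K\cup L)$, such that $Y_a=C_a^*\cup J_a$ satisfies $\sqcap_M(Y_a,K\cup L)\ge2$.
As $r(K\cup L)=r(K)+1$, the set $Y_a$ is not skew to $K$.

Thus $(M/Y_a)|K$ is a quotient of $H|K$ of smaller rank.
By Lemma~\ref{lem:bases}(ii), some basis $B$ of $H/e$ spans this quotient for at least $h/(12c^2)$ elements $a\in A$.
Call these elements \emph{good}.
For good $a$, the set $B\cup Y_a$ spans $K$ in $M$, and hence spans $L$ by~\eqref{eq:max}.

Choose $g\in K-\cl_M(B)$.
Then $B+g$ is a basis of $K$, and $B\cup\{e,f\}$ is a basis of $K\cup L$.
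Put
\[
N=(M/B)\setminus(K-(B+g)),\qquad L'=L+g.
\]
The pair $(N,L')$ is a rooted matroid, with $N|L=M|L$ and $N/L'=M/(K\cup L)$.

The lonely elements of $(M,L)$ remain lonely in $(N,L')$.
None is parallel to $g$, for otherwise $K$ would span it in $M$, and would therefore span $f$.
Moreover, $g$ is lonely.
Indeed, if an inner set $Y$ spans $g$ in $N$, then in $M$ the set $Y$ is not skew to $K$ and $B\cup Y$ spans $K$.
By~\eqref{eq:max}, $Y$ spans $L'$ in $N$.
So the level has increased.

Let $a$ be good.
Then $C_a^*$ is a cocircuit of $N$.
In $N/J_a$, the set $L'$ still has rank $2$ and is spanned by $C_a^*$.
It follows that every inner set of $N$ containing $C_a^*$ has $\lambda_N\ge2$.
Delete the components of $N$ that are disjoint from $L'$, and apply Lemma~\ref{lem:core} to obtain a firm rooted minor $(M',L')$.
For good $a$, the cocircuit $C_a^*$ is not deleted and is contained in no cell.
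So a set of at most $c\rho(M')$ elements meets all these cocircuits.
Each element meets at most $c$ of them, and thus $h/(12c^2)\le c^2\rho(M')$.
\end{proof}

The two lemmas combine into a recurrence on the level.

\begin{proof}[Proof of Theorems~\ref{thm:binary} and~\ref{thm:main}]
Let $\rho_j$ be the supremum of $\rho(M)$ over all firm rooted matroids in $\mathcal M$ of level at least $j$, with $\rho_j=0$ if there are none.
By Lemma~\ref{lem:petals}, $\rho_q=0$, and $\rho_1=0$ if $q=2$.
We claim that if $\rho_{j+1}$ is finite, then
\begin{equation}\label{eq:rec}
\rho_j\le2c\Delta,\qquad\text{where }\Delta=12c^4\rho_{j+1}+\delta pc.
\end{equation}

For a firm $(M,L)$ with $\rho(M)\ge1$, let $\Phi(M)$ be the largest size of an inclusion-wise minimal inner set spanning $L$.
Such sets exist because there is a petal.
Each is independent and is covered by the fundamental circuits of two elements of $L$, so $2\le\Phi(M)\le2c$.
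Put $\Phi(M)=0$ when $\rho(M)=0$.
A minimal inner set $S$ spanning $L$ in a rooted minor extends to such a set in the original matroid.
To see this, add the contracted elements to $S$ and pass to a minimal subset spanning $L$; no element of $S$ can be dropped.

We show by induction on $\Phi(M)$ that $\rho(M)\le\Phi(M)\Delta$ for every firm $(M,L)$ of level at least $j$.
We may assume that $\rho(M)\ge1$.
Choose a maximal sheet $K$.
Lemma~\ref{lem:large} gives $h\le12c^4\rho_{j+1}$.
Take $N$ and $D$ from Lemma~\ref{lem:small}.
At most $|D|$ applications of Lemma~\ref{lem:remove} give a firm rooted minor $(M',L)$ of $(N,L)$ that contains no element of $D$ and satisfies
\[
\rho(M')\ge\rho(M)-h-\delta|D|\ge\rho(M)-\Delta.
\]
Its level is at least $j$.
Every inner set spanning $L$ in $N$ meets $D$, because $K$ does not span $f$.
By the extension property above, $\Phi(M')<\Phi(M)$.
This completes the induction and proves~\eqref{eq:rec}.

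Now let $M$ be as in either theorem, let $c\ge3$ be its circumference, and root it at any two elements.
Then $r\le\rho_0+2$.
If $q=2$, then~\eqref{eq:rec} gives
\[
r\le4(t-1)c^2+2\le4tc^2.
\]
This proves Theorem~\ref{thm:binary}, and also Theorem~\ref{thm:main} for $q=2$.
If $q\ge3$, then $\rho_j\le24c^5\rho_{j+1}+2pc^3$ and $\rho_q=0$, so
\[
r\le4pc^3(24c^5)^{q-1}+2\le48^q\,t\,c^{5q}\le t(3c)^{5q}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:dichotomy} and~\ref{cor:graphs}]
The two outcomes of Corollary~\ref{cor:dichotomy} clearly exclude each other.
If the first fails, then the class omits $U_{2,q+2}$ and $M(K_{3,t})$ for some $q$ and $t$, and so it omits $M(K_{t+3})$.
Geelen and Whittle~\cite{GW} proved that a simple matroid with no $U_{2,q+2}$ minor and no $M(K_{t+3})$ minor has at most $\alpha\, r(M)$ elements, where $\alpha$ depends only on $q$ and $t$.
By Theorem~\ref{thm:main}, a $3$-connected member of circumference $c$ has at most $\alpha t(3c)^{5q}$ elements.
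Since $c\ge3$, this is at most a fixed power of $c$.

For Corollary~\ref{cor:graphs}, apply Theorem~\ref{thm:binary} to $M^*(G)$ and to $M(G)$.
The first has no $M(K_{3,3})$ minor and has rank $m-n+1\ge m/3$.
The second has rank $n-1$, and has an $M(K_{3,t})$ minor only if $G$ has a $K_{3,t}$ minor.
\end{proof}

The examples for Theorem~\ref{thm:lower} are wheels with binary spikes attached.
Each spike is placed so that a circuit running along the rim can collect only two of its elements.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Join two adjacent vertices $v,v'$ by $k$ internally disjoint paths of length $s$, and add a vertex $w$ adjacent to all other vertices.
The resulting graph $G$ is $3$-connected.
Call the edges at $w$ \emph{spokes}, and represent $M(G)$ over $\mathrm{GF}(2)$.

Each edge $a$ of the $k$ paths forms a triangle with two spokes $b,b'$.
For each such $a$, take new linearly independent vectors $x_1,\dots,x_{s-1}$, put $x_s=b+x_1+\dots+x_{s-1}$, and add the pairs $\{x_i,x_i+a\}$ for $1\le i\le s$.
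These pairs are the \emph{legs at $a$}.
With $\{a,b,b'\}$ they form a binary spike of rank $s+1$ with tip $a$, which is $3$-connected.
A union of two $3$-connected restrictions that share a triangle is $3$-connected, so the resulting matroid $M$ is $3$-connected.
Its rank is $2+k(s-1)+ks(s-1)=k(s^2-1)+2$.

Let $C$ be a circuit of $M$.
If it lies in one spike, then $|C|\le s+2$.
Otherwise, let $C_a$ be its part in the legs at $a$.
Each nonempty $C_a$ is independent, and its sum is one of $a,b,b'$.
If the sum is $a$, then $C_a$ is a union of legs, and hence a single leg.
In any case $|C_a|\le s+1$.
Replacing each nonempty $C_a$ with its sum turns $C$ into a cycle of $G$ or a doubled edge.
This has at most two spokes and at most $3s-2$ other edges.
Therefore $|C|\le2(s+1)+2(3s-2)\le8s$.

Suppose that $M$ has a minor $N\cong M(K_{3,n})$ with $n=12k$.
A \emph{star} of $N$ is the set of edges at a vertex of degree $3$.
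Every set $X\subseteq E(N)$ with $|X|\ge3$ and $\lambda_N(X)\le2$ contains a star.
Indeed, suppose that it does not.
If its complement contains a star, then the complement is spanning, and $\lambda_N(X)=r_N(X)\ge3$.
Otherwise both sides meet all stars, and $\lambda_N(X)\ge2n-(n+2)\ge3$.

We claim that there is no partition $(X,Y,Z)$ of $E(M)$ such that
\begin{equation}\label{eq:three}
\text{each part has $\lambda_M\le2$ and at least three elements of $N$, and $\sqcap_M(X,Y)\le1$.}
\end{equation}
Each part would contain a star.
Two stars have $\sqcap_N=2$, so all three parts would have $\lambda=2$ in $M$, in $N$, and in every intermediate minor.
Consider the quantity
\[
\sqcap(X,Y)+\lambda(Z)=r(X)+r(Y)+r(Z)-r(X\cup Y\cup Z),
\]
which is symmetric in the parts.
Removing an element of $Z$ without changing $\lambda(Z)$ leaves the restriction to $X\cup Y$ unchanged, because contracting a non-loop spanned by $X\cup Y$ would decrease $\lambda(Z)$.
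By symmetry, the quantity is the same in $M$ and in $N$.
But it is at most $3$ in $M$ and at least $4$ in $N$.
This proves the claim.

Any union of legs at $a$ has $\lambda_M\le2$, and two disjoint such unions have $\sqcap_M\le1$.
If the legs at $a$ contained at least $11$ elements of $N$, we could choose two disjoint unions with three or four elements of $N$ each, and obtain a partition as in~\eqref{eq:three}.
So they contain at most $10$.

Let $W_a$ consist of $a$, the legs at $a$, and the spoke at the end of $a$ that is closer to $v'$ along its path; omit the spoke if this end is $v'$.
The sets $W_a$ partition $E(M)-\{vv',vw,v'w\}$, and each contains at most $12$ elements of $N$.
The union of the sets $W_a$ along a subpath has $\lambda_M\le2$, since its span meets that of its complement within the span of the two end spokes.
The unions along two consecutive subpaths have $\sqcap_M\le1$.
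If one of the $k$ paths accounted for at least $31$ elements of $N$, we could choose two consecutive subpaths accounting for between $3$ and $14$ elements each, and again obtain~\eqref{eq:three}.
Hence $36k=|E(N)|\le30k+3$, a contradiction.
\end{proof}

\section{Long lines}\label{sec:lines}

The exponent in Theorem~\ref{thm:main} deteriorates as the excluded line grows.
The loss comes from Lemma~\ref{lem:large}, which pays a fixed power of the circumference for each new lonely element.
We have no example suggesting that this loss is necessary, and we have not been able to remove it.

\begin{conjecture}\label{conj:absolute}
There is an absolute constant $\beta>0$ such that, for all $q$ and $t$, every $3$-connected matroid of rank $r$ with no $U_{2,q+2}$ minor and no $M(K_{3,t})$ minor has a circuit of size $\Omega_{q,t}(r^\beta)$.
\end{conjecture}

Theorem~\ref{thm:lower} shows that $\beta$ cannot exceed $1/2$.
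We do not know whether the value $1/2$ is attained already for ternary matroids.

\begin{thebibliography}{99}

\bibitem{Bixby}
R.~E. Bixby.
A simple theorem on $3$-connectivity.
\emph{Linear Algebra Appl.}, 45:123--126, 1982.

\bibitem{BC}
R.~E. Bixby and W.~H. Cunningham.
Matroids, graphs, and $3$-connectivity.
In \emph{Graph Theory and Related Topics}, pages 91--103. Academic Press, 1979.

\bibitem{BJS}
M.~Bria\'nski, G.~Joret, and M.~T. Seweryn.
Pathwidth vs cocircumference.
arXiv:2306.03621, 2023.

\bibitem{CY}
G.~Chen and X.~Yu.
Long cycles in $3$-connected graphs.
\emph{J. Combin. Theory Ser. B}, 86:80--99, 2002.

\bibitem{CYZ}
G.~Chen, X.~Yu, and W.~Zang.
The circumference of a graph with no $K_{3,t}$-minor, II.
\emph{J. Combin. Theory Ser. B}, 102:1211--1240, 2012.

\bibitem{DDW}
G.~Ding, S.~Dziobiak, and H.~Wu.
Large $W_k$- or $K_{3,t}$-minors in $3$-connected graphs.
\emph{J. Graph Theory}, 82:207--217, 2016.

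\bibitem{DOOV1}
G.~Ding, B.~Oporowski, J.~Oxley, and D.~Vertigan.
Unavoidable minors of large $3$-connected binary matroids.
\emph{J. Combin. Theory Ser. B}, 66:334--360, 1996.

\bibitem{DOOV2}
G.~Ding, B.~Oporowski, J.~Oxley, and D.~Vertigan.
Unavoidable minors of large $3$-connected matroids.
\emph{J. Combin. Theory Ser. B}, 71:244--293, 1997.

\bibitem{Flynn}
M.~Flynn.
\emph{The Largest Bond in $3$-Connected Graphs}.
Thesis, University of Mississippi, 2017.

\bibitem{GW}
J.~Geelen and G.~Whittle.
Cliques in dense $\mathrm{GF}(q)$-representable matroids.
\emph{J. Combin. Theory Ser. B}, 87:264--269, 2003.

\bibitem{LO}
M.~Lemos and J.~Oxley.
A sharp bound on the size of a connected matroid.
\emph{Trans. Amer. Math. Soc.}, 353:4039--4056, 2001.

\bibitem{MM}
J.~W. Moon and L.~Moser.
Simple paths on polyhedra.
\emph{Pacific J. Math.}, 13:629--631, 1963.

\bibitem{Oxley}
J.~Oxley.
\emph{Matroid Theory}.
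Oxford University Press, second edition, 2011.

\end{thebibliography}

\end{document}
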